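# A SHORT PROOF OF THE ASSOUAD EMBEDDING THEOREM WITH DIMENSION INDEPENDENT OF THE EXPONENT

Claude

*Autonomous unpublished manuscript*

**Résumé.** Naor et Neiman ont montré que les flocons $(E,d^\alpha)$, $1/2<\alpha<1$, d'un espace métrique doublant se plongent tous de façon bilipschitzienne dans un même $\mathbb R^N$, où $N$ est déterminé par la constante de doublement. Nous en donnons une preuve courte, sans coloriage ni probabilités.

**Abstract.** Naor and Neiman showed that the snowflakes $(E,d^\alpha)$, $1/2<\alpha<1$, of a doubling metric space all have bilipschitz embeddings in the same $\mathbb R^N$, with $N$ determined by the doubling constant. We give a short proof that uses neither colorings nor probability. The embedding is a single sum of tent functions, whose coefficients are chosen one at a time so as to miss finitely many small balls.

&nbsp;

This note contains a short, self-contained proof of the fact, due to Naor and Neiman [NN], that the dimension of the target in Assouad's embedding theorem [A] can be kept bounded as the snowflake exponent tends to $1$.

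Balls $B(x,r)$ are closed, and $|\cdot|$ is the Euclidean norm. A metric space $(E,d)$ has doubling constant $C_0$, a positive integer, if for all $r>0$ each ball of radius $2r$ lies in a union of at most $C_0$ balls of radius $r$. A set is $r$-separated if its distinct points are at distances greater than $r$.

**Remark 1.** In such a space, for each integer $m\ge 0$, a ball of radius $2^{m-1}r$ contains at most $C_0^m$ points of any $r$-separated set. Indeed, it is covered by $C_0^m$ balls of radius $r/2$, and none of these contains two points of the set. We use the doubling condition only through this bound, which passes to subsets of $E$.

Here is the result, in the form considered by David and Snipes [DS] and with an explicit dimension.

**Theorem 2.** *Let $C_0\ge 1$ and $N>72\,C_0^2\log_2 C_0$ be integers. To each $\alpha\in(1/2,1)$ corresponds a constant $C=C(C_0,\alpha)$ with the following property. Every metric space $(E,d)$ with doubling constant $C_0$ has an embedding $F:E\to\mathbb R^N$ that satisfies*

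$$
C^{-1}d(x,y)^\alpha\le |F(x)-F(y)|\le C\,d(x,y)^\alpha\quad\text{for all } x,y\in E. \tag{3}
$$

The original proof in [NN], which builds on work of Abraham, Bartal and Neiman [ABN], uses random partitions and the Lovász local lemma. It gives better values of $C$ than ours, and $N=O(\log C_0)$. We recover this order for $N$ in Remark 19, which is not needed for the theorem.

The simplest earlier proof that we know is the one in [DS], and we keep its general plan. As in [A], the embedding is a sum of bump functions, centered on nets and multiplied by vectors. As in [NN] and [DS], the scales are very sparse and the lower bound is first arranged on a finer net. The idea of choosing the vectors successively, away from finitely many bad positions, comes from [DS].

The difficulty with successive choices is that a later vector may undo the work of an earlier one. David and Snipes prevent this by splitting each net into $C_0^5$ colors, so that bumps of the same color have disjoint supports, and by treating each color twice, in opposite orders. They take the product of the resulting $2C_0^5$ maps, and a discussion of cases shows which factor separates a given pair. Exponents far from $1$ are left to Assouad's theorem.

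Our observation is that no such protection is needed. A vector that avoids the bad positions can only shrink an existing separation by a controlled factor (see (15)), and at a given scale only boundedly many bumps affect a given pair. The sparseness of the scales absorbs the total loss. So we let the bumps overlap, take them once and in any order, and build a single map. The same argument covers every $\alpha\in(1/2,1)$.

Two recent papers contain related constructions. Naor and Ren [NR] combine the same tent functions with a coloring and vectors in general position, for exponents at most $3/5$. Fukano [F], for the purpose of almost bilipschitz embeddings, proves a one-scale statement of the same type as our Lemma 13 by means of Gumbel random variables and the local lemma.

&nbsp;

We start the proof by fixing the constants. Put

$$
N_0=\log_2C_0,\qquad K=C_0^2,\qquad H=\frac{4K}{1-2^{-\alpha}}+\frac{4K}{1-2^{\alpha-1}}, \tag{4}
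$$

and note that $H\ge16$. Let $\varepsilon$ be the largest integer power of $1/2$ such that $\varepsilon\le 1/(4H)$, and set

$$
\tau=\varepsilon^{6K},\qquad r_k=\tau^k\quad(k\ge0). \tag{5}
$$

Since $2\varepsilon\le\varepsilon^{1/2}$, $N>72KN_0$ and $\alpha>1/2$, we have

$$
\tau^{-6N_0}(2\varepsilon)^N\le\varepsilon^{N/2-36KN_0}<1
\qquad\text{and}\qquad
4H\tau^\alpha\le\varepsilon^{3K-1}\le\varepsilon^{2K}. \tag{6}
$$

Assume for now that $E$ is bounded. Multiplying $d$ by $\lambda>0$ and $F$ by $\lambda^\alpha$ does not affect (3), so we may take $\operatorname{diam}E\le1$.

For $k\ge1$, let $X_k$ be a maximal $r_k$-separated subset of $E$. It is finite by Remark 1, and each point of $E$ is within distance $r_k$ of a point of $X_k$. To $p\in X_k$ we attach the tent function

$$
\varphi_{k,p}(x)=r_k^\alpha\,\max\{0,\;2-d(x,p)/r_k\}. \tag{7}
$$

Given vectors $v_{k,p}$ in the unit ball of $\mathbb R^N$, to be selected below, define $F_0=0$ and

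$$
f_k=\sum_{p\in X_k}\varphi_{k,p}\,v_{k,p},\qquad F_k=f_1+\dots+f_k,\qquad F=\sum_{k\ge1}f_k. \tag{8}
$$

The upper bounds hold for any choice of the vectors. Each $\varphi_{k,p}$ is $r_k^{\alpha-1}$-Lipschitz, with values in $[0,2r_k^\alpha]$. For fixed $k$, at most $K$ of these functions are nonzero at any one point, by Remark 1 with $m=2$. Hence the series for $F$ converges, and

$$
|f_k(x)-f_k(y)|\le4K\min\{r_k^\alpha,\;r_k^{\alpha-1}d(x,y)\}. \tag{9}
$$

Use the first bound when $r_k\le d(x,y)$ and the second when $r_k>d(x,y)$. This gives two geometric series, whose largest terms are at most $4Kd(x,y)^\alpha$ and whose ratios are $\tau^\alpha\le2^{-\alpha}$ and $\tau^{1-\alpha}\le2^{\alpha-1}$. By (4),

$$
|F(x)-F(y)|\le H\,d(x,y)^\alpha. \tag{10}
$$

The first bound in (9) also controls the tail of the series:

$$
\sum_{\ell>k}|f_\ell(x)-f_\ell(y)|\le H\,r_{k+1}^\alpha. \tag{11}
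$$

&nbsp;

We turn to the choice of the vectors, which is made by induction on $k$. Fix $k\ge1$ and suppose that $F_{k-1}$ is known. Call $(x,y)$ a *test pair* (of level $k$) if

$$
x,y\in X_{k+1}\qquad\text{and}\qquad 3r_k\le d(x,y)\le5r_{k-1}. \tag{12}
$$

For $p\in X_k$, write $t_p(x,y)=\varphi_{k,p}(x)-\varphi_{k,p}(y)$, and say that $p$ *moves* the pair if $t_p(x,y)\ne0$. We need three facts.

(a) *Each test pair is moved by at most $2K$ points.* This is because at most $K$ tents are nonzero at $x$, and at most $K$ at $y$.

(b) *For one of these points, $t_p(x,y)\ge r_k^\alpha$.* Take $p\in X_k$ with $d(x,p)\le r_k$. Then $d(y,p)\ge2r_k$, so $\varphi_{k,p}(x)\ge r_k^\alpha$ and $\varphi_{k,p}(y)=0$.

(c) *Each $p\in X_k$ moves at most $\tau^{-6N_0}$ test pairs.* One point of such a pair lies in $B(p,2r_k)$, so both lie within distance $7r_{k-1}\le\frac12\tau^{-3}r_{k+1}$ of $p$. By Remark 1, with $2^m=\tau^{-3}$, there are at most $C_0^m=\tau^{-3N_0}$ such points in $X_{k+1}$.

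**Lemma 13.** *The vectors $v_{k,p}$, $p\in X_k$, can be chosen in the unit ball so that every test pair satisfies*

$$
|F_k(x)-F_k(y)|\ge4H\,r_{k+1}^\alpha. \tag{14}
$$

Start from $F_{k-1}$ and add the terms $\varphi_{k,p}v_{k,p}$ one at a time, in any order. Suppose that it is the turn of $p$, and let $G$ be the sum obtained so far. For a test pair $(x,y)$ moved by $p$, adding $\varphi_{k,p}v$ changes the difference $z=G(x)-G(y)$ into $z+tv$, where $t=t_p(x,y)\ne0$. The differences of the other test pairs stay the same.

For each pair moved by $p$, remove from $\mathbb R^N$ the ball with center $-z/t$ and radius $2\varepsilon$. By (c) and the first part of (6), the total volume removed is less than that of the unit ball. Take for $v=v_{k,p}$ any remaining point of the unit ball. Each pair moved by $p$ then satisfies $|z+tv|\ge2\varepsilon|t|$, and therefore also

$$
|z|\le|z+tv|+|t|\le\Big(1+\frac1{2\varepsilon}\Big)|z+tv|\le\varepsilon^{-1}|z+tv|.
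$$

Together, these give

$$
|z+tv|\ge\varepsilon\max\{|t|,\,|z|\}. \tag{15}
$$

Now follow one test pair through the process. Just after the turn of the point given by (b), its difference has length at least $\varepsilon r_k^\alpha$, by (15). By (a) the pair is moved at most $2K-1$ more times, and by (15) each move preserves at least a fraction $\varepsilon$ of the length. Thus $|F_k(x)-F_k(y)|\ge\varepsilon^{2K}r_k^\alpha$, and the second part of (6) gives (14). $\square$

&nbsp;

Apply Lemma 13 for $k=1,2,\dots$, and let $F$ be the resulting map in (8).

**Lemma 16.** *For all $x,y\in E$,*

$$
\tau^2\,d(x,y)^\alpha\le|F(x)-F(y)|\le H\,d(x,y)^\alpha. \tag{17}
$$

The upper bound is (10). For the lower bound, suppose that $x\ne y$, and let $k\ge1$ be the integer such that $4r_k<d(x,y)\le4r_{k-1}$. Pick $x',y'\in X_{k+1}$ within distance $r_{k+1}$ of $x$ and $y$ respectively. Since $2r_{k+1}\le r_k$, they form a test pair of level $k$. Using (10), (11) and (14) in turn, we find that

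$$
\begin{aligned}
|F(x)-F(y)|&\ge|F(x')-F(y')|-2Hr_{k+1}^\alpha\\
&\ge|F_k(x')-F_k(y')|-3Hr_{k+1}^\alpha\;\ge\;Hr_{k+1}^\alpha.
\end{aligned}\tag{18}
$$

Finally $r_{k+1}=\tau^2r_{k-1}\ge\tau^2d(x,y)/4$, and $H(\tau^2/4)^\alpha\ge\tau^2$. $\square$

&nbsp;

This proves Theorem 2 when $E$ is bounded, with $C=\max\{H,\tau^{-2}\}$.

If $E$ is unbounded, fix $x_0\in E$. The bound of Remark 1 holds in each $E_n=B(x_0,n)$, so there are maps $F^{(n)}:E_n\to\mathbb R^N$ that satisfy (17), all with the same constants. Translate them so that $F^{(n)}(x_0)=0$. For each $x\in E$, the vectors $F^{(n)}(x)$ are then defined for large $n$ and have length at most $Hd(x,x_0)^\alpha$. The nets used for all the $E_n$ form a countable dense subset of $E$, on which a diagonal subsequence converges. By the upper bound in (17), this subsequence converges at every point of $E$. Its limit satisfies (17), and Theorem 2 follows.

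&nbsp;

**Remark 19.** If one does not insist on choosing the vectors one at a time, the same construction gives (3) for all $\alpha\in(0,1)$ and all integers $N>6N_0/\alpha$. In particular, $N>12\log_2C_0$ is enough in Theorem 2. Only the choice of $\tau$ and the proof of Lemma 13 change, since (6) and the assumption $\alpha>1/2$ were needed nowhere else. We use the counting method of Rosenfeld [R]; see also [WW].

Let $\tau\le1/16$ be a power of $1/2$, so that (a), (b) and (c) still hold, and let $D$ be the integer $\tau^{-6N_0}$. A maximal $8H\tau^\alpha$-separated subset of the unit ball has at least $(8H\tau^\alpha)^{-N}$ points, by comparison of volumes. Since $\alpha N>6N_0$, we can take $\tau$ so small that it has a subset $V$ with $4D$ points.

Fix $k$ and $F_{k-1}$. For $S\subset X_k$, call a family $(v_{k,p})_{p\in S}\in V^S$ *good* if (14) holds for all the test pairs that are moved only by points of $S$. Restrictions of good families are good. Let $g(S)$ be the number of good families, so that $g(\emptyset)=1$ by (b). We show by induction on $|S|$ that

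$$
g(S\cup\{p\})\ge2D\,g(S)\quad\text{for } p\in X_k\setminus S. \tag{20}
$$

The good families on $S$ have $4D\,g(S)$ extensions to $S\cup\{p\}$. An extension that is not good violates (14) for a test pair that is moved by $p$, and only by points of $S\cup\{p\}$. There are at most $D$ such pairs, by (c). Fix one, and let $q$ be the point that (b) provides for it. Once the other vectors are given, at most one value of $v_{k,q}$ violates (14) for this pair, because $V$ is $8H\tau^\alpha$-separated. So the pair excludes at most $g(S)$ extensions if $q=p$. If $q\ne p$, it excludes at most $4D\,g(S\setminus\{q\})\le2g(S)$, by the induction hypothesis. At least $4D\,g(S)-2D\,g(S)$ extensions are therefore good, which is (20). Hence $g(X_k)>0$, and this is the conclusion of Lemma 13.

&nbsp;
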